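\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Solving $u_n+u_m=w p_1^{z_1}\cdots p_s^{z_s}$ in polynomial time]
{Solving Diophantine equations of the form $u_n+u_m=w p_1^{z_1}\cdots p_s^{z_s}$ in time polynomial in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_n$ be a fixed non-degenerate binary recurrence with positive discriminant. We give a probabilistic algorithm which finds all non-trivial solutions of $u_n+u_m=wp_1^{z_1}\cdots p_s^{z_s}$ in time polynomial in $\log|w|$ and in the largest prime $p_i$, under a mild restriction on the primes. The running time that can be proved for the usual combination of Baker's method and lattice reduction is exponential in $s$. Our result is unconditional and extends to recurrences of higher order. For negative discriminant we find all solutions with $n,m\le N$ in time which is also polynomial in $\log N$. The main tool is a $p$-adic reduction method in two unknowns which provably never fails.
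\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Bravo and Luca \cite{BL} determined the powers of two which are sums of two Fibonacci numbers. Pink and Ziegler \cite{PZ} then treated the general equation
\begin{equation}\label{eq:main}
u_n+u_m=wp_1^{z_1}\cdots p_s^{z_s},\qquad n\ge m\ge0,\quad z_1,\dots,z_s\ge0,
\end{equation}
for binary recurrences with positive discriminant. They proved an explicit bound for the solutions and gave an algorithm to find them. Many related equations have been solved since, see for instance \cite{BLZ,EEKT,Z}.

This work follows a common pattern. First, linear forms in logarithms give a bound for $n$ which is exponential in $s$. For the Fibonacci numbers and the primes below $200$ the bound in \cite{PZ} is $2.6\cdot10^{117}$, while the largest solution has $n\le59$. Then the bound is reduced by de Weger's method \cite{dW}. The reduction works if a certain lattice has no unexpectedly short vector. This is what happens in practice, but Baker's theory is too weak to guarantee it. So the proven running time remains exponential in $s$.

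In this paper we give an algorithm with a polynomial running time. It rests on two steps. Firstly, in a large solution some $z_i$ is large, so $(n,m)$ lies very close to a $p_i$-adic analytic curve. Lattice reduction gives an algebraic curve through all such points. We need a short vector to \emph{exist}, and this follows from a determinant estimate. Secondly, we prove that the algebraic curve cannot stay close to the analytic one. Their approximate intersection is therefore a short list of points, and we can compute it.

We fix some notation. Let $\{u_n\}_{n\ge0}$ be a sequence of integers with
$$u_n=A_1u_{n-1}+\dots+A_ru_{n-r}\qquad(n\ge r),$$
where $A_1,\dots,A_r\in\Z$. Let $\alpha_1,\dots,\alpha_r$ be the roots of $X^r-A_1X^{r-1}-\dots-A_r$. We call the sequence \emph{non-degenerate} if no quotient $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity and
$$u_n=a_1\alpha_1^n+\dots+a_r\alpha_r^n\qquad\text{with all } a_i\alpha_i\ne0 .$$
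A root is \emph{dominant} if its absolute value exceeds that of every other root. We denote it by $\alpha$ and its coefficient by $a$. A non-degenerate binary recurrence has a dominant root exactly when its discriminant is positive. In that case we write $u_n=a\alpha^n+b\beta^n$.

A prime is \emph{admissible} if it does not divide $\gcd(A_1,\dots,A_r)$. A solution of \eqref{eq:main} is \emph{trivial} if $r=2$, $\beta=\pm1$, and $u_n+u_m$ equals $a\alpha^n$ or $a\alpha^n+a\alpha^m$.

\begin{theorem}\label{thm1}
Let $\{u_n\}$ be a non-degenerate recurrence of order $r\ge2$ with a dominant root $\alpha$. If $r\ge3$, assume that $\alpha$ is irrational and that no root equals $\pm1$. There is a probabilistic algorithm which, given an integer $w\neq0$, distinct admissible primes $p_1,\dots,p_s\le P$ and $0<\varepsilon<1/2$, returns a list of tuples $(n,m,z_1,\dots,z_s)$ with the following properties.
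\begin{itemize}
\item The list always contains every non-trivial solution of \eqref{eq:main}.
\item With probability at least $1-\varepsilon$, every tuple on the list is a solution.
\end{itemize}
The expected number of bit operations is at most $(P+\log|w|+\log(1/\varepsilon))^{C}$, where $C$ is effectively computable and depends only on the sequence.
\end{theorem}

For negative discriminant Baker's method gives no bound for $n$, but we can still search an exponentially large range.

\begin{theorem}\label{thm2}
Let $\{u_n\}$ be a non-degenerate binary recurrence with negative discriminant. If an integer $N\ge3$ is added to the input, then the conclusion of Theorem \ref{thm1} holds for the solutions with $n\le N$, with expected running time at most $(P+\log|w|+\log N+\log(1/\varepsilon))^{C}$.
\end{theorem}

Both theorems follow from a deterministic statement about a single prime. It is a version in two unknowns of the reduction method of Peth\H{o} and de Weger \cite{PdW}.

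\begin{theorem}\label{thm3}
Let $\{u_n\}$ be a non-degenerate recurrence of order $r\ge1$, none of whose roots is a root of unity, and let $c\in\Z$. There are effectively computable positive integers $\kappa$ and $C$ with the following property. For every admissible prime $p$ and every $N\ge3$, the pairs $0\le m\le n\le N$ with
$$\operatorname{ord}_p(u_n+u_m+c)\ge\lceil p\log N\rceil^{\kappa}$$
can be listed by a deterministic algorithm in at most $(p\log N)^C$ bit operations.
\end{theorem}

Let us comment on the assumptions and on the limits of these results. For $r=2$ the restrictions in Theorem \ref{thm1} are those of \cite{PZ}. Admissibility is assumed there as well, and the trivial solutions come from the two exceptional cases of \cite[Theorem~1]{PZ}, in which there may be infinitely many solutions. The running time is polynomial in $P$, not in $\log P$. This is the natural measure when one asks for all $P$-smooth values.

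We do not prove a polynomial bound for the solutions themselves. The algorithm is built to find a solution even if it has exponentially many digits. Inequalities of $abc$--Vojta type predict that such solutions do not exist, and an effective inequality of this kind would make a direct search polynomial. Vojta's conjecture has very recently been applied to decision problems for recurrences, see \cite{SkV}. We use nothing of this kind.

Several of our ideas have precedents. Pink and Ziegler \cite{PZ} already use that the $p$-adic problem does not involve $z_1,\dots,z_s$, but they must first fix $n-m$. Auxiliary curves through the integer points of an analytic arc are due to Bombieri and Pila \cite{BP}, and their construction by lattice reduction goes back to Coppersmith \cite{Co}. For real transcendental curves this has been turned into algorithms \cite{BH,SLZ}, in which the final elimination rests on a heuristic assumption. Proposition \ref{prop:curve} replaces that assumption by a proof in our situation. Bacik, Ouaknine and Worrell \cite{BOW} combined $p$-adic root finding in one variable with probabilistic identity testing to solve the bounded Skolem problem of fixed order.

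The paper is organized as follows. Section \ref{Sec:notation} collects known results, and Section~\ref{Sec:Baker} gives the first upper bound. Theorem \ref{thm3} is proved in Sections \ref{Sec:p-adic}--\ref{Sec:Thm3}. The algorithm, and with it the proof of Theorems \ref{thm1} and \ref{thm2}, is in Section \ref{Sec:Algorithm}. Section \ref{Sec:Example} contains examples.

\section{Notations and auxiliary results}\label{Sec:notation}

Put $K=\Q(\alpha_1,\dots,\alpha_r)$. We denote the absolute logarithmic height by $h$ and put $h^*=\max\{1,h\}$. The constants $c_1,c_2,\dots$ and all implied constants are effectively computable and depend only on the sequence and on $c$. For a prime $p$ we embed $K$ in $\C_p$ and write $v$ for the valuation with $v(p)=1$.

The first lemma is a weak form of the theorems of Matveev \cite{Ma} and Yu \cite{Yu}.

\begin{lemma}\label{lem:baker}
Let $\gamma_1,\dots,\gamma_k\in K^*$ and let $b_1,\dots,b_k$ be integers with $|b_i|\le B$, where $B\ge3$. If $\Gamma=\gamma_1^{b_1}\cdots\gamma_k^{b_k}-1\ne0$, then
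$$\log|\Gamma|\ge-c_1^k\log B\prod_ih^*(\gamma_i),\qquad v(\Gamma)\le c_1^kp^{[K:\Q]}\log B\prod_ih^*(\gamma_i).$$
\end{lemma}

Next we need the arithmetic Nullstellensatz of Krick, Pardo and Sombra \cite[Theorem~1]{KPS}.

\begin{lemma}\label{lem:KPS}
Let $f_1,\dots,f_l\in\Z[X_1,\dots,X_k]$ have no common zero in $\C^k$, degrees at most $d$, and coefficients of absolute value at most $e^H$. Then there are $g_1,\dots,g_l\in\Z[X_1,\dots,X_k]$ of degree at most $4kd^k$ such that $b=\sum g_if_i$ is a non-zero integer with
$$\log|b|\le4k(k+1)d^k\bigl(H+\log l+(k+7)d\log(k+1)\bigr).$$
\end{lemma}

The following bound is a consequence of the unconditional Chebotarev theorem of Lagarias and Odlyzko \cite[Theorem~1.3]{LO}. The factor $2$ allows for an exceptional zero.

\begin{lemma}\label{lem:LO}
Let $E\ne\Q$ be a Galois extension of $\Q$ of degree $k$ and discriminant $d_E$. If $\log x\ge10k(\log|d_E|)^2$, then the number of primes up to $x$ which split completely in $E$ is at most
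$$\frac{2\Li(x)}k+O\Bigl(x\exp\bigl(-c_2\sqrt{(\log x)/k}\bigr)\Bigr).$$
\end{lemma}

We use freely that the following can be done in deterministic polynomial time: computing Hermite normal forms \cite{KB}, factoring in $\Z[x,y]$ \cite{Ka1}, testing absolute irreducibility \cite{Ka2} and testing primality \cite{AKS}. Moreover, in a sublattice of $\Z^k$ of index $I$ the LLL algorithm \cite{LLL} finds a non-zero vector of Euclidean norm at most $2^{k/4}I^{1/k}$.

We write $\C_p\langle x,y\rangle$ for the ring of power series whose coefficients tend to $0$, and similarly for other coefficient rings and for one variable. For such a series $\phi$ let $v(\phi)$ be the least valuation of a coefficient. Then $v(\phi\psi)=v(\phi)+v(\psi)$. For Weierstrass division and preparation in these rings we refer to \cite[Section~5.2]{BGR}.

\begin{lemma}\label{lem:vdm}
Let $\Phi(\tau)=\sum_{j=0}^kb_j\exp(\mu_j\tau)$ with $b_j,\mu_j\in\C_p$ and $v(\mu_j)\ge2$. Then
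$$v(\Phi)\le v(b_0)+\sum_{j=1}^kv(\mu_0-\mu_j).$$
\end{lemma}

\begin{proof}
The operator $\prod_{j=1}^k(d/d\tau-\mu_j)$ does not decrease $v$. It maps $\Phi$ to the series $b_0\exp(\mu_0\tau)\prod_{j=1}^k(\mu_0-\mu_j)$.
\end{proof}

\section{A first upper bound}\label{Sec:Baker}

The arguments of this section are standard, compare \cite{BL,PZ}.

\begin{lemma}\label{lem:growth}
Under the assumptions of Theorem \ref{thm1} or \ref{thm2} there are $c_3,c_4>0$ such that $\log|u_n+u_m|\ge c_3n$ whenever $n\ge c_4$ and $0\le m\le n$.
\end{lemma}

\begin{proof}
Put $t=n-m$. Suppose that $\alpha$ is dominant. Then $|\alpha|>1$, because the product of the roots is a non-zero integer. Hence $|\alpha^n+\alpha^m|\gg|\alpha|^n$, and so $|u_n+u_m|\gg|\alpha|^n$ for large $n$.

In the case of Theorem \ref{thm2} we have $u_n=a_1\alpha_1^n+\overline{a_1\alpha_1^n}$ and $|\alpha_1|>1$. Lemma~\ref{lem:baker} gives $|u_n|\ge|\alpha_1|^nn^{-O(1)}$ for large $n$. This proves the claim unless $t\ll\log n$. In the latter case $u_n+u_m=\gamma\alpha_1^m+\overline{\gamma\alpha_1^m}$, where $\gamma=a_1(1+\alpha_1^t)$ satisfies $|\gamma|\gg1$ and $h(\gamma)\ll\log n$. The sum is not zero, since $m\,h(\alpha_1/\bar\alpha_1)>2h(\gamma)$ for large $n$. By Lemma \ref{lem:baker} its absolute value is at least $|\alpha_1|^m\exp(-O(\log^2n))$.
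\end{proof}

\begin{proposition}\label{prop:baker}
Under the assumptions of Theorem \ref{thm1}, every non-trivial solution of \eqref{eq:main} satisfies $\log(n+1)\le c_5(s\log P+\log h^*(w)+1)$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Note that $z_i\ll n$. Put $X=u_n+u_m$ and $t=n-m$. Let $\vartheta|\alpha|$ be the maximum of $1$ and the absolute values of the other roots, so that $\vartheta<1$. Then
$$\Gamma_1=\frac{X}{a\alpha^n}-1=O(\vartheta^t),\qquad\Gamma_2=\frac X{a\alpha^n(1+\alpha^{-t})}-1=O(\vartheta^n).$$

We claim that $\Gamma_2\ne0$, and that $\Gamma_1\ne0$ or $t\ll1$. If $\alpha$ is irrational and $\Gamma_1\Gamma_2=0$, we apply an automorphism of $K$ which moves $\alpha$ and get $|X|\ll(\vartheta|\alpha|)^n$. This contradicts $|X|\gg|\alpha|^n$. If $\alpha$ is rational, then $r=2$ and $\beta\in\Z$. For $\beta=\pm1$ the claim holds because the solution is non-trivial. For $|\beta|\ge2$ we have $\beta^n+\beta^m\ne0$, hence $\Gamma_2\neq0$. In this case $\Gamma_1=0$ means that $a\alpha^m=-b\beta^m(\beta^t+1)$. Then the prime factors of $\beta^t+1$ lie in a fixed finite set, and the $p$-adic part of Lemma~\ref{lem:baker} gives $t\ll\log(t+3)$. This proves the claim.

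Now substitute the right side of \eqref{eq:main} for $X$ and put $\Theta=c_1^sh^*(w)\prod_ih^*(p_i)$. Applied to $\Gamma_1$, Lemma \ref{lem:baker} gives $t+1\ll\Theta\log n$. Since $h^*(1+\alpha^{-t})\ll t+1$, its application to $\Gamma_2$ gives $n\ll\Theta^2\log^2n$. Hence $n\ll\Theta^4$.
\end{proof}

\section{The $p$-adic interpolation}\label{Sec:p-adic}

In Sections \ref{Sec:p-adic}--\ref{Sec:Thm3} we keep the assumptions of Theorem \ref{thm3} and put $L=p\log N$. A real number is \emph{moderate} if its absolute value is at most $L^{O(1)}$. A computation is \emph{fast} if it takes a moderate number of bit operations. A series over $\Q_p$ is \emph{explicit} if, for every $k\ge1$, a polynomial over $\Q$ congruent to it modulo $p^k$ can be written out, coefficient by coefficient, in $(Lk)^{O(1)}$ bit operations. None of the implied constants will depend on $\kappa$, which is chosen last.

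We begin with the case of one unknown, which is essentially known \cite{BOW,PdW}.

\begin{lemma}\label{lem:one}
Let $\Phi\in\Q_p\langle\tau\rangle$ be explicit and let $v(\Phi)$ be moderate. Then there is a moderate $T_1$ such that the integers $0\le\tau\le N$ with $v(\Phi(\tau))\ge T_1$ lie in a list which can be computed fast.
\end{lemma}

\begin{proof}
After scaling we may assume that $v(\Phi)=0$. The degree $\delta$ of $\Phi\bmod p$ is moderate, because $\Phi$ is explicit. We show by induction on $J$ that the $\tau\in\Z_p$ with $v(\Phi(\tau))>\delta J$ lie in at most $\delta$ classes modulo $p^J$, and that such classes can be found from $\Phi\bmod p^{\delta J+1}$.

This is clear if $J=0$ or $\delta=0$. Otherwise $\tau\equiv b\pmod p$ for a root $b$ of $\Phi\bmod p$, of multiplicity $\mu$ say. We have $\Phi(b+p\tau')=\sum_j\phi_jp^j\tau'^j$ with $\phi_j\in\Z_p$, and $\phi_\mu$ is a unit. So this series has valuation $k\le\mu$. After division by $p^k$ its reduction has degree at most $\mu$. Since $\delta J-k\ge\mu(J-1)$, the induction hypothesis applies to it. The multiplicities $\mu$ add up to at most $\delta$, and the claim follows.

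Take the least $J$ with $p^J>N$. The recursion has $J$ levels with at most $\delta$ nodes each, and the roots $b$ are found by trial. So it is fast.
\end{proof}

Number the roots so that $\alpha_1,\dots,\alpha_\rho$ are the $p$-adic units among them. Since $p$ is admissible, $\rho\ge1$. Put
$$U_n=a_1\alpha_1^n+\dots+a_\rho\alpha_\rho^n.$$
The other roots have valuation at least $1/r$, and $v(a_i)=O(1)$. Therefore
\begin{equation}\label{eq:uU}
v(u_n-U_n)\ge n/r-O(1).
\end{equation}
The polynomials $\prod_{i\le\rho}(X-\alpha_i)$ and $\prod_{i>\rho}(X-\alpha_i)$ lie in $\Z_p[X]$ and are coprime modulo $p$. By Hensel lifting we compute, to any precision, a polynomial $\sum_{j<r}\pi_jX^j\in\Z_p[X]$ which equals $1$ at $\alpha_1,\dots,\alpha_\rho$ and $0$ at the other roots. Then $U_n=\sum_j\pi_ju_{n+j}\in\Z_p$. By repeated squaring of the companion matrix, $u_n$ and $U_n$ can be computed modulo $p^k$ in time polynomial in $p$, $k$ and $\log(n+2)$.

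Put
$$\sigma=8r,\qquad\omega=(\sigma+1)r,\qquad Q=p^{\sigma+r}\prod_{j=1}^r(p^j-1).$$
The number $Q$ is moderate. Let $i\le\rho$. Since $[\Q_p(\alpha_i):\Q_p]\le r$, the power $\gamma$ of $\alpha_i$ with exponent $\prod_j(p^j-1)$ satisfies $v(\gamma-1)\ge1/r$. Repeated use of $v(\gamma^p-1)\ge\min\{p\,v(\gamma-1),v(\gamma-1)+1\}$ gives $v(\alpha_i^Q-1)\ge\sigma+1$. Hence the $p$-adic logarithms $\lambda_i=\log\alpha_i^Q$ satisfy $v(\lambda_i)\ge\sigma+1$.

The numbers $\lambda_i$, $\lambda_i-\lambda_j$ and $\lambda_i+\lambda_j$ have the same valuations as the algebraic integers $\alpha_i^Q-1$, $\alpha_i^Q-\alpha_j^Q$ and $(\alpha_i\alpha_j)^Q-1$, whose norms are at most $\exp(O(Q))$ in absolute value. Thus the $\lambda_i$ are non-zero and distinct, and
\begin{equation}\label{eq:liouville}
v(\lambda_i)\text{ is moderate,}\qquad v(\lambda_i\pm\lambda_j)\text{ is moderate unless }\lambda_i\pm\lambda_j=0.
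\end{equation}

Until the end of Section \ref{Sec:curve} we fix integers $0\le n_0,m_0<Q$ and consider
$$F(x,y)=c+\sum_{i=1}^\rho a_i\alpha_i^{n_0}\exp(\lambda_ix)+\sum_{i=1}^\rho a_i\alpha_i^{m_0}\exp(\lambda_iy).$$
For integers $x,y\ge0$ we have $F(x,y)=U_{n_0+Qx}+U_{m_0+Qy}+c$.

\begin{lemma}\label{lem:F}
The series $F$ lies in $\Q_p\langle x,y\rangle$ and is explicit, and $\nu=v(F)$ is moderate. The coefficients of $x^j$ and $y^j$ in $f=p^{-\nu}F$ have valuation at least $\sigma j-\omega$.
\end{lemma}

\begin{proof}
The first sum in $F$ equals $\sum_j\delta_j\binom xj$, where $\delta_j=\sum_ia_i\alpha_i^{n_0}(\alpha_i^Q-1)^j$ is the $j$-th finite difference of $U_{n_0},U_{n_0+Q},\dots$. We have $v(\delta_j/j!)\ge j-O(1)$. The second sum is similar. So $F$ has coefficients in $\Q_p$ and is explicit. Clearly $\nu\ge-O(1)$. Lemma~\ref{lem:vdm} for $F(x,0)$, together with \eqref{eq:liouville}, bounds $\nu$ from above.

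For $j\ge1$ let $g_j$ be the coefficient of $x^j$ in $F$. The sequence
$$\gamma_j=j!\,g_j\,p^{-(\sigma+1)j}=\sum_{i=1}^\rho a_i\alpha_i^{n_0}(\lambda_i/p^{\sigma+1})^j$$
satisfies a monic recurrence of order $\rho$ with $p$-adically integral coefficients. We have $v(\gamma_j)\ge\nu-\omega$ for $1\le j\le\rho$, and hence for all $j\ge1$. Since $v(j!)\le j$, we get $v(g_j)\ge\nu+\sigma j-\omega$. The same argument applies to $y$.
\end{proof}

We call a plane curve \emph{settled} if there is a moderate $T_1$ such that the integer points $(x,y)\in[0,N]^2$ on the curve with $v(F(x,y))\ge T_1$ lie in a list which can be computed fast. Here $F$ may be replaced by $f$.

\section{Reduction to an algebraic curve}\label{Sec:Reduction}

Let $D$ be the least multiple of $\sigma$ with $D\ge4\log_2N+4\sigma+2$. Thus $D=O(\log N)$.

\begin{proposition}\label{prop:G}
One can compute fast a non-zero $G\in\Z[x,y]$, of degree less than $D$ in each variable and with coefficients at most $p^{D^2/2}$ in absolute value, which vanishes at all integer points of $[0,N]^2$ with $v(f(x,y))\ge D^2$.
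\end{proposition}

\begin{proof}
Let $R\subset\Z_p\langle x,y\rangle$ be the ring of series $\sum c_{ij}x^iy^j$ with $v(c_{ij})\ge\sigma(i+j)$. Let $I_k$ be the ideal of all $\phi\in R$ with $v(\phi)\ge k$. By Lemma \ref{lem:F} the series $f^*=p^\omega f$ lies in $R$, and $v(f^*)=\omega$.

Put $k=D^2$. Multiplication by $f^*$ gives an injection of finite groups $R/I_{k-\omega}\to R/I_k$. Hence its cokernel $R/(f^*R+I_k)$ has order $[I_{k-\omega}:I_k]$. Only the monomials with $i+j<k/\sigma$ contribute to this index. There are at most $(k/\sigma)^2$ of them, and each contributes at most $p^\omega$. Since $\omega/\sigma^2\le2r/\sigma=1/4$, the cokernel has order at most $p^{D^4/4}$.

Consider the lattice of all $G\in\Z[x,y]$ of degree less than $D$ in each variable with
$$p^{2\sigma D}G\in f^*R+I_k.$$
It is the kernel of a homomorphism from $\Z^{D^2}$ to the cokernel above. So its index is at most $p^{D^4/4}$, and a basis can be computed fast by linear algebra over $\Z$. The LLL algorithm finds a non-zero $G$ in this lattice whose coefficient vector has norm at most $2^{D^2/4}p^{D^2/4}\le p^{D^2/2}$.

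Let $(x,y)$ be a point as in the statement. Then the integer $G(x,y)$ is divisible by $p^{D^2-2\sigma D}$. By the choice of $D$,
$$|G(x,y)|\le p^{D^2/2}\,D\,N^{2D}<p^{D^2-2\sigma D}.$$
Hence $G(x,y)=0$.
\end{proof}

We factor $G$ in $\Z[x,y]$. Its irreducible factors have moderate degree and coefficients of moderate bit length. In the next two sections we show that each non-constant factor defines a settled curve.

\section{The case of a line}\label{Sec:line}

\begin{proposition}\label{prop:line}
Every line whose equation has integer coefficients of moderate bit length is settled.
\end{proposition}

\begin{proof}
The Euclidean algorithm describes the integer points of the line in $[0,N]^2$. We may assume that there are at least two. Then they have the form $(x_1+k\tau,y_1+l\tau)$ with $0\le\tau\le N$, where $(x_1,y_1)$ is one of them and $k,l$ are coprime integers with $|k|,|l|\le N$. By symmetry let $k\ne0$. With $n_1=n_0+Qx_1$ and $m_1=m_0+Qy_1$, the restriction of $F$ to the line is the explicit series
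$$\Phi(\tau)=c+\sum_{i=1}^\rho a_i\alpha_i^{n_1}\exp(k\lambda_i\tau)+\sum_{i=1}^\rho a_i\alpha_i^{m_1}\exp(l\lambda_i\tau).$$
Since $v(\Phi)\ge\nu$, Lemma \ref{lem:one} shows that a moderate upper bound for $v(\Phi)$ suffices. We distinguish three cases.

\emph{Case $|k|\ne|l|$.} For each $i$ choose $j=\pi(i)$ such that $v(k\lambda_i-l\lambda_j)$ is maximal, and let $B$ be the least of these $\rho$ maxima. The map $\pi$ has a periodic point $i'$, of period $d\le r$ say. Following the cycle we obtain $v((k^d-l^d)\lambda_{i'})\ge B$. Here $k^d-l^d$ is a non-zero integer of absolute value at most $2N^r$. So $B$ is moderate by \eqref{eq:liouville}. Hence there is an $i$ such that the differences between $k\lambda_i$ and all other exponents in $\Phi$, including $0$, have moderate valuation. Lemma \ref{lem:vdm} gives the bound.

\emph{Case $k=l=\pm1$.} The coefficient of $\exp(k\lambda_1\tau)$ is $a_1(\alpha_1^{n_1}+\alpha_1^{m_1})$. It is not zero, because $\alpha_1$ is not a root of unity. By Lemma \ref{lem:baker} its valuation is moderate. Now apply Lemma \ref{lem:vdm} and \eqref{eq:liouville}.

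\emph{Case $k=-l=\pm1$.} If no $\lambda_j$ equals $-\lambda_1$, then Lemma \ref{lem:vdm} and \eqref{eq:liouville} apply directly. Otherwise there is exactly one such $j$, and $\zeta=\alpha_1\alpha_j$ is a root of unity. The coefficient of $\exp(k\lambda_1\tau)$ is
$$\alpha_1^{-m_1}\bigl(a_1\alpha_1^{n_1+m_1}+a_j\zeta^{m_1}\bigr).$$
If it is not zero, we conclude as in the previous case. If it is zero, then $(n_1+m_1)h(\alpha_1)=h(a_j/a_1)$, and so $x_1+y_1=O(1)$. The line is $x+y=x_1+y_1$. It has only $O(1)$ integer points in $[0,N]^2$, and we list them all.
\end{proof}

\section{The case of a curve of higher degree}\label{Sec:curve}

\begin{proposition}\label{prop:curve}
Let $H\in\Z[x,y]$ be irreducible, of moderate degree at least $2$, and with coefficients of moderate bit length. Then the curve $H=0$ is settled.
\end{proposition}

Suppose first that $H$ is not absolutely irreducible. If $H$ does not involve $y$, it has no rational zeros. Otherwise every rational zero lies on all the conjugate components, so its first coordinate is a root of the non-zero polynomial $\Res_y(H,\partial H/\partial y)$. We compute the integer roots of this polynomial and apply Proposition \ref{prop:line} to the corresponding vertical lines.

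From now on $H$ is absolutely irreducible. In particular it involves both variables.

\subsection{Elimination}
If $f$ is constant modulo $p$, then $v(f(x,y))=0$ at all integer points and there is nothing to prove. Otherwise let $d\ge1$ be the total degree of $f\bmod p$. By Lemma \ref{lem:F} we have $d\le\omega/\sigma\le2r$. The series $f$ has no mixed terms. After interchanging $x$ and $y$ if necessary, we may therefore assume that the coefficient of $y^d$ is a unit.

By Weierstrass division, $\Z_p\langle x,y\rangle/(f)$ is a free $\Z_p\langle x\rangle$-module with basis $1,y,\dots,y^{d-1}$. Let $\NN\in\Z_p\langle x\rangle$ be the determinant of multiplication by $H$ on this module.

The series $\NN$ is explicit. To see this, write $f=f_0+pf_1$, where $f_0$ consists of the terms of degree at most $d$. Division by $f_0$ with respect to $y$ does not raise the total degree. If $\phi=qf_0+\phi_0$ with $\deg_y\phi_0<d$, then $\phi\equiv\phi_0-pqf_1\pmod f$. So $k$ such steps give the remainder of $\phi$ modulo $p^k$, and each step raises the degree by $O(k)$.

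By the Cayley--Hamilton theorem, $\NN$ lies in the ideal $(f,H)$ of $\Z_p\langle x,y\rangle$. Therefore
\begin{equation}\label{eq:norm}
v(\NN(x))\ge v(f(x,y))\qquad\text{for all }(x,y)\in\Z^2\text{ with }H(x,y)=0.
\end{equation}
The main task is to show that $v(\NN)$ is moderate. For this we use the derivation
$$\D=\frac{\partial H}{\partial y}\frac\partial{\partial x}-\frac{\partial H}{\partial x}\frac\partial{\partial y},$$
which satisfies $\D H=0$.

\subsection{A Wronskian}
Let $X=(X_1,\dots,X_\rho)$ be indeterminates, and let $\ell_1,\dots,\ell_{2\rho}$ be the linear forms $X_1x,\dots,X_\rho x,X_1y,\dots,X_\rho y$. Define $E_{jk}\in\Z[X,x,y]$ by $\D^j\exp(\ell_k)=E_{jk}\exp(\ell_k)$, and put
$$W=\det(E_{jk})_{1\le j,k\le2\rho},\qquad\RR(X,x)=\Res_y(H,W).$$
In the resultant we give $W$ the formal degree $\max\{1,\deg_yW\}$. Then $\RR$ lies in the ideal $(H,W)$ of $\Z[X,x,y]$. Its degree and the bit length of its coefficients are moderate. Write $\lambda=(\lambda_1,\dots,\lambda_\rho)$.

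\begin{lemma}\label{lem:wronski}
The polynomial $\RR(\lambda,x)\in\C_p[x]$ has moderate valuation.
\end{lemma}

\begin{proof}
Put $\Pi(X)=\prod_iX_i\prod_{i<j}(X_i-X_j)$, and let $\xi\in\C^\rho$ with $\Pi(\xi)\ne0$. We first show that $\RR(\xi,x)\ne0$.

Specialize $X=\xi$ and put $\ell_0=0$. The differences $\ell_k-\ell_{k'}$ with $k\ne k'$ are non-zero linear forms. The irreducible complex curve $H=0$ is not a line, so they are non-constant on it. We claim that $\exp(\ell_0),\dots,\exp(\ell_{2\rho})$ are linearly independent over the function field of the curve. This is classical. Take a shortest relation $\sum_kg_k\exp(\ell_k)=0$, normalize it by $g_{k'}=1$, and apply $\D-\D\ell_{k'}$. The result is a shorter relation, so all its coefficients vanish. Hence $g_k\exp(\ell_k-\ell_{k'})$ is a non-zero constant for some $k\ne k'$. This is impossible, because $\exp(\ell_k-\ell_{k'})$ has an essential singularity at each pole of $\ell_k-\ell_{k'}$.

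The vector field $\D$ does not vanish at smooth points of the curve. So the Wronskian of our $2\rho+1$ functions with respect to $\D$ does not vanish identically on the curve. This Wronskian is $W(\xi,x,y)\prod_k\exp(\ell_k)$. Thus $H$ does not divide $W(\xi,x,y)$, and $\RR(\xi,x)\ne0$.

Write $\RR=\sum_j\RR_j(X)x^j$. We have shown that the $\RR_j$ and $1-X_0\Pi$ have no common zero in $\C^{\rho+1}$. We apply Lemma \ref{lem:KPS} to these polynomials, substitute $X_0=1/\Pi$ and clear denominators. This gives an identity
$$b\,\Pi^k=\sum_jq_j\RR_j,\qquad q_j\in\Z[X],\quad b\in\Z\setminus\{0\}.$$
Here $k$ and $\log|b|$ are moderate, because the number of variables is at most $r+1$. At $X=\lambda$ we obtain $\min_jv(\RR_j(\lambda))\le v(b)+k\,v(\Pi(\lambda))$, which is moderate by \eqref{eq:liouville}.
\end{proof}

\subsection{Generic points}
Let $\Omega$ be a complete, algebraically closed valued extension of $\C_p$ containing an element $x^*$ of valuation $0$ whose residue is transcendental over $\overline{\F}_p$. Then
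\begin{equation}\label{eq:generic}
v(\phi(x^*))=v(\phi)\qquad\text{for all }\phi\in\C_p\langle x\rangle.
\end{equation}
By a \emph{generic point} we mean a point $\mathbf g=(x^*,y^*)\in\Omega^2$ with $H(\mathbf g)=0$ and $v(y^*)\ge0$. At such a point a function which is small has small derivatives as well.

\begin{lemma}\label{lem:flow}
For every generic point $\mathbf g$ and every $\phi\in\C_p\langle x,y\rangle$ we have
$$v\bigl((\D\phi)(\mathbf g)\bigr)\ge v(\phi(\mathbf g))-2.$$
\end{lemma}

\begin{proof}
By continuity we may assume that $\phi$ is a polynomial. Since $\D$ does not decrease $v$ and $v(p^{2j}/j!)\ge j$, the series
$$\Psi_\phi(\tau)=\sum_{j\ge0}\frac{(p^2\tau)^j}{j!}(\D^j\phi)(\mathbf g)$$
lies in $\Omega\langle\tau\rangle$. Fix $\tau\in\Omega$ with $v(\tau)\ge0$. By the Leibniz rule, $\phi\mapsto\Psi_\phi(\tau)$ is a homomorphism of $\C_p$-algebras $\C_p[x,y]\to\Omega$. It maps $H$ to $0$. It maps $x$ to an element with the same residue as $x^*$, which is therefore transcendental over $\C_p$. So its kernel is a prime ideal which contains $H$ and is not maximal. Since $H$ is irreducible over $\C_p$, the kernel is $(H)$.

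If $H$ divides $\phi$, then $\phi$ and $\D\phi$ both vanish at $\mathbf g$. Otherwise $\Psi_\phi$ has no zero with $v(\tau)\ge0$. By Weierstrass preparation its constant term then has smaller valuation than every other coefficient. The coefficient of $\tau$ gives the lemma.
\end{proof}

\begin{lemma}\label{lem:norm}
The valuation $v(\NN)$ is moderate.
\end{lemma}

\begin{proof}
Let $\mathbf g=(x^*,y^*)$ be a generic point. Since $\RR\in(H,W)$, we have
$$v(W(\lambda,\mathbf g))\le v(\RR(\lambda,x^*)).$$
The right side is moderate by \eqref{eq:generic} and Lemma \ref{lem:wronski}. Specialize $X=\lambda$ and write $F=c+\sum_kb_k\exp(\ell_k)$, where $v(b_k)=O(1)$. Then
$$(\D^jF)(\mathbf g)=\sum_{k=1}^{2\rho}E_{jk}(\lambda,\mathbf g)\,b_k\exp(\ell_k(\mathbf g))\qquad(1\le j\le2\rho).$$
The $E_{jk}(\lambda,\mathbf g)$ are integral and the exponentials are units. By Cramer's rule there is a $j\le2\rho$ with $v((\D^jF)(\mathbf g))\le v(W(\lambda,\mathbf g))+v(b_1)$. Applying Lemma \ref{lem:flow} $j$ times, we obtain $v(f(\mathbf g))\le B$ for a moderate $B\ge0$ which does not depend on $y^*$.

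By Weierstrass preparation, $\NN(x^*)=\prod_\eta H(x^*,\eta)$, where $\eta$ runs through the $d$ zeros of $f(x^*,y)$ with $v(\eta)\ge0$, counted with multiplicity. Write $H(x^*,y)=H_0(x^*)\prod(y-y^*)$, where $H_0\in\Z[x]$ is the leading coefficient. If $v(y^*)<0$, then $v(\eta-y^*)<0$. If $v(y^*)\ge0$, then, since $f$ has integral coefficients,
$$v(\eta-y^*)\le v\bigl(f(x^*,\eta)-f(x^*,y^*)\bigr)=v(f(x^*,y^*))\le B.$$
Together with \eqref{eq:generic} this gives $0\le v(\NN)\le d\,(v(H_0)+B\deg H)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
By Lemma \ref{lem:norm} we may apply Lemma \ref{lem:one} to $\NN$. In view of \eqref{eq:norm} we obtain, fast, a list containing the first coordinate of every point in question. We apply Proposition \ref{prop:line} to the corresponding vertical lines.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{Sec:Thm3}

Let $T=\lceil L\rceil^\kappa$. By \eqref{eq:uU} there is a $T_0=O(T)$ such that $u_n\equiv U_n\pmod{p^T}$ for all $n\ge T_0$. Consider a pair $m\le n\le N$ with $v(u_n+u_m+c)\ge T$, and write $n=n_0+Qx$ and $m=m_0+Qy$ with $0\le n_0,m_0<Q$.

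Suppose that $m\ge T_0$. Then $v(F(x,y))\ge T$ for the series $F$ attached to $(n_0,m_0)$. If $\kappa$ is large, then $(x,y)$ lies on the curve $G=0$ of Proposition \ref{prop:G}. All its components are settled by Propositions \ref{prop:line} and \ref{prop:curve}. There are $Q^2$ pairs $(n_0,m_0)$ to consider.

Suppose that $m<T_0\le n$. Then $v(\Phi(x))\ge T$ for the explicit series
$$\Phi(\tau)=c+u_m+\sum_{i=1}^\rho a_i\alpha_i^{n_0}\exp(\lambda_i\tau).$$
By Lemma \ref{lem:vdm} and \eqref{eq:liouville}, $v(\Phi)$ is moderate, uniformly in $m\le N$. So Lemma \ref{lem:one} applies. There are at most $QT_0$ pairs $(n_0,m)$ to consider.

The pairs with $n<T_0$ are simply all listed.

The thresholds required in the first two cases are moderate and independent of $\kappa$. We choose $\kappa$ so that $T$ exceeds all of them. This gives, fast, a list containing every pair in question. Finally we compute $u_n+u_m+c$ modulo $p^T$ for each pair on the list and keep those for which the result is zero.\qed

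\section{The Algorithm}\label{Sec:Algorithm}

We now describe the algorithm of Theorems \ref{thm1} and \ref{thm2} and prove that it has the stated properties. Steps I and II are deterministic.\\

\noindent\textbf{Step I - The first upper bound:}
In the case of Theorem \ref{thm1}, take a bound $N\ge3$ for $n$ from Proposition \ref{prop:baker}. Then $\log N$ is polynomial in $P+\log|w|$. In the case of Theorem \ref{thm2}, $N$ is part of the input. Put $\Lambda=P+\log|w|+\log N$. From here on, polynomial means at most $\Lambda^{O(1)}$. Every solution with $n\le N$ has $z_i\le Z$, for some $Z\ge N$ with $Z=O(N)$.\\

\noindent\textbf{Step II - The candidates for $(n,m)$:}
Suppose first that no root equals $\pm1$. Then no root is a root of unity, since the quotient of an irrational root of unity by its complex conjugate is again a root of unity. Apply Theorem \ref{thm3} with $c=0$ to each $p_i$. A solution with $n\le N$ which appears on none of the $s$ lists has $z_i<T$ for all $i$, where $T=\lceil P\log N\rceil^\kappa$. By Lemma \ref{lem:growth} it satisfies
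$$n\ll1+\log|w|+sT\log P.$$
We add all pairs $m\le n\le N$ in this polynomial range to the lists.

Now let $r=2$ and $\beta=\pm1$. Then $\alpha\in\Z$ and $a,b\in\Q$. Let $d$ be a common denominator of $a$ and $b$. For a non-trivial solution we have
$$d(u_n+u_m)=da\alpha^n+da\alpha^m+c,\qquad c=\pm2db,\quad da\alpha^m+c\ne0.$$
If $p_i\nmid\alpha$, we apply Theorem \ref{thm3} to the sequence $da\alpha^n$ and to both values of $c$. If $p_i\mid\alpha$, then the non-zero numbers $da\alpha^m+c$ have bounded $p_i$-adic valuation, so $z_i=O(1)$ once $n$ is large. We conclude as before.

In both cases we obtain, in polynomial time, a list of candidate pairs which contains $(n,m)$ for every non-trivial solution with $n\le N$.\\

\noindent\textbf{Step III - Auxiliary primes:}
A candidate may be too large for $u_n+u_m$ to be written down. We therefore read the exponents $z_i$ from power residue symbols. Choose $q_0=O(\log Z)$ such that the product of the primes $5\le q\le q_0$ exceeds $Z$. Choose an integer $x$ with $\log x$ of size $\Lambda^{c_6}$, where $c_6$ is large.

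Fix such a prime $q$. For a prime $\ell\equiv1\pmod q$ find an element $\zeta$ of order $q$ in $\F_\ell^*$ by random trials. Define a homomorphism $\chi_\ell:\F_\ell^*\to\F_q$ by $g^{(\ell-1)/q}=\zeta^{\chi_\ell(g)}$. We draw primes $\ell\le x$ with $\ell\equiv1\pmod q$ uniformly at random and ignore those which divide $wp_1\cdots p_s$. We stop when the vectors $(\chi_\ell(p_1),\dots,\chi_\ell(p_s))$ span $\F_q^s$.

Let us bound the expected time. Since $q\le\log x$, there are $(1+o(1))\Li(x)/(q-1)$ primes to draw from, with an effective error term \cite[Chapter~20]{Da}. So each draw takes expected polynomial time. Suppose that the vectors found so far do not span $\F_q^s$. Then they are orthogonal to some non-zero vector $(e_1,\dots,e_s)$ with $0\le e_i<q$. Put $\gamma=\prod p_i^{e_i}$. The field $E=\Q(\exp(2\pi i/q),\gamma^{1/q})$ has degree $q(q-1)$ and is unramified outside $qp_1\cdots p_s$. Hence $\log|d_E|$ is polynomial. If $\chi_\ell(\gamma)=0$, then $\ell$ splits completely in $E$. By Lemma \ref{lem:LO} this has probability at most $2/q+o(1)$, and the probability that $\ell$ is ignored is $o(1)$. Since $q\ge5$, for large $c_6$ each draw raises the rank with probability at least $1/2$. The expected number of draws is therefore at most $2s$.\\

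\noindent\textbf{Step IV - The exponents:}
For each candidate compute $u_n+u_m$ modulo the primes $\ell$ of Step III. If one of the residues is zero, discard the candidate. Otherwise solve, for each $q$, the linear system
$$\sum_{i=1}^sz_i\chi_\ell(p_i)=\chi_\ell(u_n+u_m)-\chi_\ell(w)$$
over $\F_q$. It has at most one solution. If it has none, discard the candidate. The Chinese remainder theorem now gives integers $0\le z_i<\prod q$. If the candidate comes from a solution of \eqref{eq:main}, then these are its exponents, because $\prod q>Z$.\\

\noindent\textbf{Step V - The final test:}
For each remaining tuple put $Y=u_n+u_m-wp_1^{z_1}\cdots p_s^{z_s}$. Following Sch\"onhage \cite{Sch}, we test whether $Y=0$ modulo random primes. If $Y\ne0$, it has at most $\exp(\Lambda^{O(1)})$ prime factors. So a random prime of a suitable polynomial bit length divides $Y$ with probability at most $1/2$. Let $M\ge1$ be a polynomial bound for the number of candidates. We compute $Y$ modulo $\lceil\log_2(M/\varepsilon)\rceil$ independent such primes, by repeated squaring, and return the tuple if all residues vanish.\\

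No step discards a non-trivial solution with $n\le N$. The probability that some false tuple is returned is at most $\varepsilon$. This proves Theorems \ref{thm1} and \ref{thm2}.\qed

\section{Examples}\label{Sec:Example}

Theorem \ref{thm1} applies to the Fibonacci, Lucas, Pell and Tribonacci sequences. For each of them every prime is admissible and no solution is trivial. Thus all $P$-smooth numbers $F_n+F_m$ can be found in time polynomial in $P$. This is the problem solved in \cite{PZ} for $P=199$. If the returned tuples are small enough to be checked by multiplication, the outcome is a proof, since no solution can have been missed.

For $g\ge2$ the choice $u_n=2g^n+1$ and $w=2$ gives the same result for the $P$-smooth numbers $g^n+g^m+1$. In particular it covers the odd integers with three non-zero binary digits. The equation studied for these numbers by Bugeaud and Kaneko \cite{BK} can therefore be solved in time polynomial in $P$.

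Theorem \ref{thm2} applies, for instance, to the sequence $u_n=u_{n-1}-2u_{n-2}$ with $u_0=0$ and $u_1=1$, which has discriminant $-7$.

We have not implemented the algorithm or tried to make $C$ small. We also do not treat three or more summands. There the sums $\alpha^{n_1}+\alpha^{n_2}+\alpha^{n_3}$ and $\beta^{n_1}+\beta^{n_2}+\beta^{n_3}$ could both have a very large $p$-adic valuation. Linear forms in logarithms do not exclude this, so our proof of Proposition \ref{prop:line} does not carry over.

\end{document}
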